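\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}

\title[The converse of the Dedekind--Mertens lemma]
{A Short Proof of the Converse of the Generalized Dedekind--Mertens Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Content ideal, Dedekind--Mertens number, Gaussian polynomial}
\subjclass[2020]{Primary 13A15; Secondary 13B25}

\begin{document}

\begin{abstract}
Corso, Heinzer and Huneke proved that the Dedekind--Mertens number of a
polynomial equals the number of generators of its content ideal, provided the
dimension of the ring is large enough. We give a short proof, based on counting
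generators, which also shows that dimension two is always large enough.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring. The coefficients of a polynomial $f\in R[t]$
generate an ideal $c(f)$, called its \emph{content}. By the Lemma of
Dedekind--Mertens, a nonzero $g\in R[t]$ satisfies
\begin{equation}\label{DM}
c(fg)\,c(f)^{k-1}=c(f)^k\,c(g)\qquad\text{for all } f\in R[t]
\end{equation}
with $k=\deg g+1$. The least $k\ge1$ for which \eqref{DM} holds is the
\emph{Dedekind--Mertens number} $\mu_R(g)$ of Heinzer and Huneke \cite{HH2}. The
\emph{polarized Dedekind--Mertens number} $\widetilde\mu_R(g)$ of \cite{CHH} is
the least $k\ge1$ such that
\begin{equation}\label{pol}
\sum_{i=1}^k c(f_ig)\prod_{l\ne i}c(f_l)=c(f_1)\cdots c(f_k)\,c(g)
\qquad\text{for all } f_1,\dots,f_k\in R[t].
\end{equation}
Taking the $f_i$ equal shows that $\mu_R(g)\le\widetilde\mu_R(g)$.

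Suppose $R$ is local, and write $\mu(I)$ for the minimal number of generators of
an ideal $I$. Heinzer and Huneke proved that $\mu_R(g)\le\mu(c(g))$, and asked
whether equality holds over excellent local domains
\cite[Theorem~2.1, Question~1.3]{HH2}. Polynomials with $\mu_R(g)=1$ are called
\emph{Gaussian}, and for them the problem goes back to Tsang; see \cite{GV},
\cite{HH1}, \cite{LR} and \cite{Lu}. For arbitrary $\mu_R(g)$, Corso, Heinzer
and Huneke obtained the following converse \cite[Theorems~1.1 and~4.2]{CHH}.

\begin{theorem}\label{main}
Let $R$ be a Noetherian local ring that is analytically unramified and
universally catenary, let $0\ne g\in R[t]$, and put $k=\mu_R(g)$. If
$\dim R/\p\ge k$ for every minimal prime $\p$, then
$\mu(c(g))=\widetilde\mu_R(g)=k$.
\end{theorem}

(For $g=0$ the inequality $\mu(c(g))\le k$ is trivial, but it is strict.)

The proof in \cite{CHH}, the only one we know, first shows that
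$\widetilde\mu_R(g)=k$ by means of two theorems of Rees on integral closure.
It then passes to the completion and, by Hochster's work on approximately
Gorenstein rings, to an Artinian Gorenstein quotient. There, duality and a
system of linear equations produce polynomials that would violate \eqref{pol}
if $\mu(c(g))$ exceeded $k$. None of these steps is needed. We prove the
following stronger statement, in which $\widehat R$ is the completion of $R$.

\begin{theorem}\label{strong}
Let $R$ be a Noetherian local ring and let $0\ne g\in R[t]$. Assume that either
\begin{enumerate}
\item[(a)] $R$ is reduced and $\mu_R(g)=1$, or
\item[(b)] $\dim\widehat R/P\ge2$ for every associated prime $P$ of $\widehat R$.
\end{enumerate}
Then $\mu(c(g))=\widetilde\mu_R(g)=\mu_R(g)$.
\end{theorem}

The idea in case (b) is to count generators on the two sides of \eqref{DM} for
a single $f$ of large degree $d$. The left side needs at most
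$(d+\deg g+1)\binom{d+k-1}{k-1}$ generators. If the coefficients of $f$ behave
like indeterminates up to degree $k$, the right side needs
$\mu(c(g))\binom{d+k}{k}$. Comparing these numbers gives $\mu(c(g))\le k$. Such
an $f$ can be built from just two elements $x,y$ of $R$, by taking as
coefficients monomials in $x$ and $y$ with widely spaced exponents.

Counting the generators of $c(g)$ times a monomial ideal, with the help of the
Artin--Rees lemma, is already a step in \cite[Theorem~4.2]{CHH}, and the
sharpness of the classical exponent for generic polynomials is in \cite{CVV}.
What is new here is the choice of $f$, which lets the count alone finish the
proof.

Section~2 bounds $\widetilde\mu_R(g)$ from above, and Section~3 treats case
(a). Both results are known, and we include short proofs so that no earlier
theorem on contents is used. Section~4 contains the count and the proofs of
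Theorems~\ref{main} and~\ref{strong}. In Section~5 we apply them to questions
raised in \cite{HH2} and \cite{CHH}.

\section{An upper bound for the polarized Dedekind--Mertens number}

From now on $(R,\m)$ is a Noetherian local ring with residue field $\kappa$,
and a bar denotes reduction modulo $\m$. If $I$ is an ideal and
$\lambda\colon I\to\kappa$ is $R$-linear, we apply $\lambda$ to polynomials with
coefficients in $I$ one coefficient at a time. Thus
$\lambda(ph)=\bar p\,\lambda(h)$ whenever $h$ has coefficients in $I$ and $p$
has coefficients in $R$.

The next result is \cite[Theorem~2.5]{CHH}, where it is deduced from
\cite{HH2}. We borrow the device of giving each factor its own variable from
the proof of the classical lemma in \cite[Chapter~III, \S2]{LQ}.

\begin{theorem}\label{upper}
If $0\ne g\in R[t]$, then $\widetilde\mu_R(g)\le\mu(c(g))$.
\end{theorem}

\begin{proof}
Let $z_1,\dots,z_m$ minimally generate $c(g)$, and write $g=\sum_j z_jp_j$ with
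$p_j\in R[t]$. The coefficients of $g$ span $c(g)/\m c(g)\cong\kappa^m$, so
$\bar p_1,\dots,\bar p_m$ are linearly independent over $\kappa$. Hence so are
the products $\bar p_{j_1}(t_1)\cdots\bar p_{j_m}(t_m)$ in
$\kappa[t_1,\dots,t_m]$, and in particular $\det(\bar p_j(t_i))\ne0$.

Given $f_1,\dots,f_m\in R[t]$, let $J\subseteq I$ be the left and right sides of
\eqref{pol} for $k=m$. By Nakayama's lemma it suffices to show that an
$R$-linear map $\lambda\colon I\to\kappa$ vanishing on $J$ is zero. Put
$F=f_1(t_1)\cdots f_m(t_m)$. The coefficients of $F\,g(t_i)$ lie in $J$, so
\[
\sum_{j=1}^m\bar p_j(t_i)\,\lambda(z_jF)=0\qquad(1\le i\le m).
\]
As the determinant is nonzero, $\lambda(z_jF)=0$ for every $j$. The coefficients
of the $z_jF$ generate $I$, so $\lambda=0$.
\end{proof}

\section{Gaussian polynomials}

The following theorem is due to Heinzer and Huneke \cite{HH1} for analytically
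unramified rings, and to Lucas \cite{Lu} for reduced rings in general. Showing
first that the square of the content is principal is an idea that goes back to
Tsang's work on Gaussian rings; compare \cite[Section~4]{ES}.

\begin{theorem}\label{gauss}
If $R$ is reduced and $\mu_R(g)=1$, then $c(g)$ is principal.
\end{theorem}

\begin{proof}
Put $M=c(g)$. We claim that
\begin{equation}\label{square}
\lambda(a^2)\,\lambda(b^2)=\lambda(ab)^2
\end{equation}
for all $a,b\in M$ and all $R$-linear $\lambda\colon M^2\to\kappa$. Choose
$p,q\in R[t]$ with $\bar p=\lambda(ag)$ and $\bar q=\lambda(bg)$, and put
$f=aq-bp$. Then $\lambda(fg)=\bar p\bar q-\bar q\bar p=0$, so $\lambda$ vanishes
on $c(fg)=c(f)M$. Therefore
\[
0=\lambda(af)=\lambda(a^2)\,\lambda(bg)-\lambda(ab)\,\lambda(ag).
\]
The linear map $u\mapsto\lambda(a^2)\lambda(bu)-\lambda(ab)\lambda(au)$ thus
vanishes on the coefficients of $g$, and hence on $M$. Taking $u=b$ gives
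\eqref{square}.

By \eqref{square}, a linear form on $M^2/\m M^2$ that vanishes on the squares
of elements of $M$ is zero, so these squares span $M^2/\m M^2$. If two of them,
$a^2$ and $b^2$, were independent, there would be linear forms $\lambda$ and
$\lambda'$ taking on them the values $1,0$ and $0,1$ respectively. Then
\eqref{square} would give $\lambda(ab)=\lambda'(ab)=0$, and would fail for
$\lambda+\lambda'$. So $M^2=z^2R$ for some $z\in M$, by Nakayama's lemma.

Given $w\in M$, write $wz=rz^2$ and put $v=w-rz\in M$. Then $vz=0$, so
$v^3\in vz^2R=0$. Since $R$ is reduced, $v=0$. Hence $M=zR$.
\end{proof}

\section{Counting generators}

\begin{remark}\label{chev}
We use Chevalley's lemma \cite[Chapter~VIII, Theorem~13]{ZS} in the following
form. Let $L_1\supseteq L_2\supseteq\cdots$ be ideals of a complete Noetherian
local ring $A$, and let $\fa$ be a power of the maximal ideal. If
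$\bigcap_e L_e\subseteq\fa$, then $L_e\subseteq\fa$ for all large $e$. This is
the usual statement applied to $A/\bigcap_e L_e$.
\end{remark}

Lemma~\ref{indep} supplies the elements $x$ and $y$. It is a simple instance of
generalized analytic independence, for which see \cite{Ba}, \cite{Br} and
\cite{Tr}; we prove it directly.

\begin{lemma}\label{indep}
Assume that $\dim\widehat R/P\ge2$ for every associated prime $P$ of
$\widehat R$. Given an ideal $M$ of $R$ and an integer $n\ge1$, there exist
$x,y\in\m$ such that in every relation
\begin{equation}\label{rel}
\sum_{j=0}^n u_j\,x^jy^{n-j}=0\qquad(u_j\in M)
\end{equation}
all the $u_j$ belong to $\m M$.
\end{lemma}

\begin{proof}
The Artin--Rees lemma gives $s\ge1$ with $M\cap\m^s\subseteq\m M$. Put
$A=\widehat R$ and $\fa=\m^sA$. Since $\fa\cap R=\m^s$, it is enough to force
the $u_j$ into $\fa$.

No nonmaximal prime of $A$ contains $\m$. By prime avoidance, choose $x\in\m$
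outside every associated prime $P$ of $A$. For each $P$ choose a prime $Q_P$
minimal over $P+xA$. Then $Q_P/P$ has height one, so $Q_P$ is not maximal, and we
can choose $y\in\m$ outside every $Q_P$. Let $T$ be the localization of $A$ at
the complement of $\bigcup Q_P$. Only nonzerodivisors are inverted, so
$A\subseteq T$. In $T$, the element $y$ is a unit and $x$ is a nonzerodivisor in
the Jacobson radical. This remains true when $x$ and $y$ are replaced by powers.

Krull's intersection theorem gives $\bigcap_e x^eT=0$. By Remark~\ref{chev},
after replacing $x$ by a power we have $xT\cap A\subseteq\fa$. Now put
$J_i=x^{i+1}T\cap A$ for $0\le i\le n$. Krull's theorem in $A/J_i$ gives
\[
\bigcap_e\bigl((J_i+y^eA):_Ax^i\bigr)=(J_i:_Ax^i)=xT\cap A\subseteq\fa.
\]
By Remark~\ref{chev} again, after replacing $y$ by a power we have
\begin{equation}\label{colon}
\bigl((J_i+yA):_Ax^i\bigr)\subseteq\fa\qquad(0\le i\le n).
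\end{equation}

Fix $i$ and divide \eqref{rel} by the unit $y^{n-i}$ of $T$. The terms with
$j>i$ lie in $x^{i+1}T$, so
\[
u_ix^i+\sum_{j<i}u_jx^jy^{i-j}\in x^{i+1}T\cap A=J_i.
\]
Thus $u_ix^i\in J_i+yA$, and $u_i\in\fa$ by \eqref{colon}.
\end{proof}

\begin{theorem}\label{count}
Assume that $\dim\widehat R/P\ge2$ for every associated prime $P$ of
$\widehat R$. If $0\ne g\in R[t]$ satisfies \eqref{DM}, then $\mu(c(g))\le k$.
\end{theorem}

\begin{proof}
Let $z_1,\dots,z_m$ minimally generate $M=c(g)$, and let $N=\deg g$. Fix
$d\ge1$ and put $e_i=(k+1)^i$. Take $x,y$ from Lemma~\ref{indep} with $n=ke_d$,
and set
\[
f=\sum_{i=0}^d a_it^i,\qquad a_i=x^{e_i}y^{e_d-e_i}.
\]
A monomial $a^\alpha=a_0^{\alpha_0}\cdots a_d^{\alpha_d}$ of degree $k$ equals
$x^wy^{n-w}$, where $w=\sum_i\alpha_i(k+1)^i$. The $\alpha_i$ are the digits of
$w$ in base $k+1$, so distinct $\alpha$ give distinct $w$. Hence, by
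Lemma~\ref{indep}, a relation $\sum_{j,\alpha}r_{j\alpha}z_ja^\alpha=0$ over $R$
forces $\sum_jr_{j\alpha}z_j\in\m M$ for each $\alpha$, and so all
$r_{j\alpha}\in\m$. The $m\binom{d+k}{k}$ products $z_ja^\alpha$ therefore
generate $c(f)^kc(g)$ minimally.

On the other hand, $c(fg)$ is generated by $d+N+1$ elements, and $c(f)^{k-1}$ by
$\binom{d+k-1}{k-1}$ elements. So \eqref{DM} yields
\[
m\binom{d+k}{k}\le(d+N+1)\binom{d+k-1}{k-1},
\qquad\text{that is,}\qquad
m\le k\,\frac{d+N+1}{d+k}.
\]
Letting $d\to\infty$ gives $m\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
We have $\mu(c(g))\le\mu_R(g)$, by Theorem~\ref{gauss} in case (a) and by
Theorem~\ref{count} in case (b). Theorem~\ref{upper} gives
$\mu_R(g)\le\widetilde\mu_R(g)\le\mu(c(g))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By hypothesis $\widehat R$ is reduced, and hence so is $R$. If $k=1$, we are in
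case (a) of Theorem~\ref{strong}.

Suppose $k\ge2$, and let $P$ be an associated prime of $\widehat R$. It is
minimal because $\widehat R$ is reduced, and $\p=P\cap R$ is minimal by
flatness. Ratliff's theorem says that the completion of a universally catenary
Noetherian local domain is equidimensional \cite[Theorem~31.7]{Mat}. Applied to
$R/\p$, it gives $\dim\widehat R/P=\dim R/\p\ge2$, so we are in case (b).
\end{proof}

\section{Examples and remarks}

\begin{remark}
The last proof uses only that $\dim R/\p\ge\min\{k,2\}$ for the minimal primes
$\p$. In particular $\mu_R(g)=\mu(c(g))$ for every nonzero polynomial over an
excellent local domain of dimension at least two. This answers
\cite[Question~1.3]{HH2} in those dimensions. In dimension one the answer is
negative: \cite[Example~5.1]{CHH} has $\mu_R(g)=2$ and $\mu(c(g))=3$.
\end{remark}

\begin{example}
Let $S=K[x,y]$ with $K$ a field, and let $g\in S[t]$ have content $(x,y)^3$. It
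is asked in \cite[Remark~5.6]{CHH} whether $\mu_S(g)\le3$ is possible. It is
not. Every polynomial over $R=S_{(x,y)}$ is a unit multiple of one over $S$, so
$\mu_S(g)\ge\mu_R(g)$, and $\mu_R(g)=4$ by Theorem~\ref{strong}.
\end{example}

\begin{remark}
Condition (b) of Theorem~\ref{strong} allows nilpotents, which bears on
\cite[Remark~4.3]{CHH}. For instance, it holds in every Noetherian local ring of
depth at least two. In such a ring Lemma~\ref{indep} is immediate: take $x,y$ to
be a regular sequence in $\m^s$, with $s$ as in its proof.
\end{remark}

\begin{thebibliography}{CHH}

\bibitem[Ba]{Ba} J. Barshay, \emph{Generalized analytic independence},
Proc. Amer. Math. Soc. \textbf{58} (1976), 32--36.

\bibitem[Br]{Br} W. Bruns, \emph{On the number of elements independent with
respect to an ideal}, J. London Math. Soc. (2) \textbf{22} (1980).

\bibitem[CHH]{CHH} A. Corso, W. Heinzer and C. Huneke, \emph{A generalized
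Dedekind--Mertens lemma and its converse}, Trans. Amer. Math. Soc. \textbf{350}
(1998); arXiv:math/0210075.

\bibitem[CVV]{CVV} A. Corso, W. V. Vasconcelos and R. H. Villarreal,
\emph{Generic Gaussian ideals}, J. Pure Appl. Algebra \textbf{125} (1998),
117--127.

\bibitem[ES]{ES} N. Epstein and J. Shapiro, \emph{Gaussian elements of a
semicontent algebra}, arXiv:1708.02364.

\bibitem[GV]{GV} S. Glaz and W. V. Vasconcelos, \emph{The content of Gaussian
polynomials}, J. Algebra \textbf{202} (1998), 1--9.

\bibitem[HH1]{HH1} W. Heinzer and C. Huneke, \emph{Gaussian polynomials and
content ideals}, Proc. Amer. Math. Soc. \textbf{125} (1997), 739--745.

\bibitem[HH2]{HH2} W. Heinzer and C. Huneke, \emph{The Dedekind--Mertens lemma
and the contents of polynomials}, Proc. Amer. Math. Soc. \textbf{126} (1998),
1305--1309.

\bibitem[LQ]{LQ} H. Lombardi and C. Quitt\'e, \emph{Commutative Algebra:
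Constructive Methods}, Springer, 2015; arXiv:1605.04832.

\bibitem[LR]{LR} K. A. Loper and M. Roitman, \emph{The content of a Gaussian
polynomial is invertible}, Proc. Amer. Math. Soc. \textbf{133} (2005);
arXiv:math/0309195.

\bibitem[Lu]{Lu} T. G. Lucas, \emph{The Gaussian property for rings and
polynomials}, Houston J. Math. \textbf{34} (2008).

\bibitem[Mat]{Mat} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge
University Press, 1986.

\bibitem[Tr]{Tr} N. V. Trung, \emph{On generalized analytic independence},
Ark. Mat. \textbf{20} (1982).

\bibitem[ZS]{ZS} O. Zariski and P. Samuel, \emph{Commutative Algebra}, Vol.~II,
Van Nostrand, 1960.

\end{thebibliography}

\end{document}
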